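# A short proof of the twisted trace formula over a function field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Labesse and Lemaire established the trace formula for a twisted space over a global field of characteristic $p>0$, with a coarse geometric side and a fine spectral side. We give a short proof in the same generality. The ordinary truncation is computed in operator norm from the Plancherel theorem. The twisted truncation is then written as a finite signed sum of ordinary ones.

## Introduction

### Some history

Over number fields, the fine spectral side of Arthur's trace formula rests on his asymptotic formula for inner products of truncated Eisenstein series [A4], later reproved by Lapid [La]. The twisted case is treated by Labesse and Waldspurger [LW].

Over function fields, Lafforgue [Laf] dealt with $\mathrm{GL}_n$ and its inner forms, and Ngô Dac [N] with the spectral side for split groups. Labesse and Lemaire [LL] reached arbitrary twisted spaces by adapting [LW]. Yu [Y] gave another treatment of the untwisted geometric side for constant groups. I know of no second proof of the twisted spectral expansion.

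### Aim of this paper

Theorems 5.1 and 7.2 below recover the trace formula of [LL], that is, its Theorems 9.1.2, 11.1.1, 11.3.1 and 14.4.4, with no additional hypothesis.

No result of [LL] is assumed, nor any inner product formula or untwisted trace formula. The external inputs are stated in the text: the classical combinatorics of cones (§1.3), reduction theory (§2.1), and the Langlands–Morris theory of Eisenstein series (§3).

### Technical differences

1. The inner product formula is replaced by an inequality between bounded operators (Theorem 4.2). Its proof uses the Plancherel theorem and one linear recurrence. Arthur's truncation operator and pointwise bounds for Eisenstein series are not needed.
2. On the support of the kernel, the twisted cutoff is a signed sum of ordinary cutoffs (Lemma 1.3). With the first point, this replaces Chapters 10, 12 and 13 and §14.1 of [LL].
3. One partition (Proposition 2.2) gives the geometric side for every $T$, without Poisson summation.

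I have not found the first two points in the literature, but several ingredients are borrowed.

- The partition is Arthur's [A2]. That the truncated kernel becomes a plain cutoff was observed by Lafforgue; see also [Y].
- The operators $b_Q$ are adjoints of Bernstein maps in the sense of [SV]. Comparing constant terms with their unitary parts follows [A5], [La] and [D].
- Representing a $(G,M)$-family by a measure on orthogonal families is an idea of [LW, §1.10].
- Lemma 2.3 follows [LL, §3.3], and Lemma 7.1 is a condensed form of the Fourier inversion in [LL, §§14.2–14.4].

### Plan of the text

Part I contains the combinatorics and the reduction theory. Part II compares two truncations. Part III treats the geometric side, and Part IV the spectral side.

# Part I. Geometry and combinatorics

## 1. Roots, twisted spaces and convex sets

### 1.1. Notation

Let $F$ be a global field of characteristic $p>0$, with adèle ring $\mathbb A$, and let $G$ be a connected reductive $F$-group. We use Arthur's notation, as in [LW]. Fix a minimal parabolic subgroup $P_0=M_0U_0$ and a maximal compact subgroup $K$ in good position. Parabolic and Levi subgroups contain $M_0$, except in §2.3. The group $M_P$ has Weyl group $W^P$, simple roots $\Delta^P$ and fundamental weights $\varpi^P_\alpha$. The superscript $G$ is usually omitted.

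Define $H_P$ by $\langle\chi,H_P(pk)\rangle=\deg\chi(p)$ for rational characters $\chi$. The groups $\mathcal A_P=H_P(P(\mathbb A))$ and $\mathcal B_P=H_P(A_P(\mathbb A))$ are lattices in $\mathfrak a_P$. Put $\mathbf c_P=\mathcal A_P/\mathcal B_P$, and let $\boldsymbol\mu_P$ be the compact torus dual to $\mathcal A_P$. Put
$$X_P=P(F)U_P(\mathbb A)\backslash G(\mathbb A),$$
and let $X_P(H)$ be the fibre of $H_P$ over $H$. We fix a Haar measure on $G(\mathbb A)$. We give volume one to $K$, to $\boldsymbol\mu_P$, to $[U_P]=U_P(F)\backslash U_P(\mathbb A)$, and to $A(F)\backslash A(\mathbb A)^1$ for each split torus $A$.

Let $w_s\in G(F)$ represent $s\in W$. The map $s\mapsto H_0(w_s)$ is a cocycle of $W$, so it equals $T_0-sT_0$ for a unique rational $T_0\in\mathfrak a_0^G$. Then, in $\mathfrak a_{sP}$,
$$H_{sP}(w_sx)-T_0=s(H_P(x)-T_0).\tag{1.1}$$

For $T\in\mathfrak a_0^G$, put $d(T)=\min_{\alpha\in\Delta}\alpha(T)$. Write $Y\le T$ if $\varpi_\alpha(Y-T)\le0$ for all $\alpha\in\Delta$. The bracket $[\,\cdot\,]$ around a condition is $1$ if the condition holds and $0$ otherwise. The letters $\epsilon,c,C,N$ denote positive constants that may change from line to line.

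### 1.2. Twisted spaces

Let $\tilde G=G\delta_0$ be a twisted space, where $\delta_0\in\tilde G(F)$ and $\theta=\mathrm{Int}\,\delta_0$ preserves $(P_0,M_0)$. As in [LL], assume that $\mathfrak a_G=\mathfrak a_G^\theta\oplus(1-\theta)\mathfrak a_G$. Let $H\mapsto\tilde H$ be the projection of $\mathfrak a_0$ on $\mathfrak a_0^\theta$ along $(1-\theta)\mathfrak a_0$. The inner product on $\mathfrak a_0^G$ is chosen invariant under $W$ and $\theta$.

The standard parabolic subspaces are the $\tilde P=P\delta_0$ with $P$ standard and $\theta$-stable. Their cone functions are $\tau_{\tilde Q}^{\tilde P}(H)=\tau_Q^P(\tilde H)$ and $\hat\tau_{\tilde P}(H)=\hat\tau_P(\tilde H)$.

For a Levi subgroup $M$, let $W^{\tilde G}(M)$ be the normalizer of $M$ in $\tilde G(F)$, modulo $M(F)$. Let $\tilde u\in W^{\tilde G}(M)$ be represented by $n$. Let $A_{\tilde L}$ be the identity component of the fixed points of $n$ in $A_M$, let $L$ be its centralizer, and put $\tilde L=Ln$. This is the Levi subspace *attached* to $\tilde u$. We have
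$$\mathfrak a_M=\mathfrak a_{\tilde L}\oplus\mathfrak a_M^{\tilde L},\qquad \mathfrak a_{\tilde L}=\mathfrak a_M^{\tilde u},\qquad \mathfrak a_M^{\tilde L}=(1-\tilde u)\mathfrak a_M .$$
The set $\mathcal F(\tilde L)$ consists of the $\tilde Q=Qn$ with $Q\in\mathcal F(M)$ stable under $\tilde u$, and $\mathcal P(\tilde L)$ of those with $M_Q=L$. If $sQ$ is standard, then it is $\theta$-stable, and $s$ carries the action of $\tilde u$ on $\mathfrak a_Q$ to that of $\theta$.

Let $\mathcal A_{\tilde L}$ be the projection of $\mathcal A_M$ to $\mathfrak a_{\tilde L}$, and let $\boldsymbol\mu_{\tilde L}\subset\boldsymbol\mu_M$ be its dual, with volume one. Put $\mathcal B_{\tilde L}=H_M(A_{\tilde L}(\mathbb A))$ and $\mathbf c_{\tilde L}=\mathcal A_{\tilde L}/\mathcal B_{\tilde L}$. Give $\mathfrak a_{\tilde L}^{\tilde G}$ any Haar measure, and give $\mathcal B_{\tilde G}$ covolume one in $\mathfrak a_{\tilde G}$. Let $v_{\tilde L}$ be the resulting covolume of $\mathcal B_{\tilde L}$.

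Fix a unitary character $\omega$ of $G(\mathbb A)$ that is trivial on $A_{\tilde G}(\mathbb A)G(F)$. If $y$ is a cocharacter of $A_{\tilde L}$, then $\sum_{s\in W}sy$ is a cocharacter of $A_{\tilde G}$. Hence $\omega^{|W|}$ is trivial on $A_{\tilde L}(\mathbb A)$. It follows that a function on $\mathcal A_M$ which is multiplied by $\omega(a)^{\pm1}$ under translation by $H_M(a)$, for all $a\in A_{\tilde L}(\mathbb A)$, is invariant under the lattice
$$\mathcal B'_{\tilde L}=|W|\,\mathcal B_{\tilde L}+\mathcal B_{\tilde G}.\tag{1.2}$$

The *ordinary case* is $\tilde G=G$, $\theta=1$, $\tilde u=1$. Every twisted statement below applies to it.

### 1.3. Cones and convex sets

Put $\phi_Q^P(H)=[\varpi(H)\le0\text{ for all }\varpi\in\hat\Delta_Q^P]$, and likewise in the twisted case. The following facts concern root systems only; see [A1], [A3] and [LW, §§1.7–1.9, 2.9].

**(C1)** Given $P$ standard and $X\in\mathfrak a_0$, there is a unique standard $Q\subset P$ with $\phi_0^Q(X)\tau_Q^P(X)=1$. We call it the *type* of $X$ in $P$. One then has $\alpha(X)>0$ for $\alpha\in\Delta^P\setminus\Delta^Q$.

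**(C2)** The function
$$\Gamma_{\tilde Q}(H,X)=\sum_{\tilde P\supset\tilde Q}(-1)^{a_{\tilde P}-a_{\tilde G}}\tau_{\tilde Q}^{\tilde P}(H)\,\hat\tau_{\tilde P}(H-X)$$
has bounded support in $H\in\mathfrak a_{\tilde Q}^{\tilde G}$, and $\Gamma_{\tilde Q}(H,0)=[\tilde Q=\tilde G]$.

**(C3)** Let $\mathcal X=(X_Q)_{Q\in\mathcal F(M)}$ be an *orthogonal family*: the points $X_Q\in\mathfrak a_Q^G$ are compatible with projections. Put
$$\Gamma_{\tilde L}(H,\mathcal X)=\sum_{\tilde Q\in\mathcal F(\tilde L)}(-1)^{a_{\tilde Q}-a_{\tilde G}}\hat\tau_{\tilde Q}(H-X_Q).$$
As a function on $\mathfrak a_{\tilde L}^{\tilde G}$, it is bounded and supported in a ball of radius $O(\|\mathcal X\|)$. For a generic linear form $\xi$, it equals
$$\sum_{\tilde Q\in\mathcal P(\tilde L)}\pm\mathbf 1_{C_{\tilde Q}}(H-X_{\tilde Q}).$$
Here $C_{\tilde Q}$ is the simplicial cone, with some faces removed, spanned by those vectors $\pm\check\alpha$ ($\alpha\in\Delta_{\tilde Q}$) on which $\xi$ is negative. Its Fourier transform is
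$$\sum_{\tilde Q\in\mathcal P(\tilde L)}\epsilon_{\tilde Q}(\Lambda)e^{\langle\Lambda,X_{\tilde Q}\rangle},\qquad \epsilon_{\tilde Q}(\Lambda)=\mathrm{covol}(\mathbb Z\check\Delta_{\tilde Q})\prod_{\alpha\in\Delta_{\tilde Q}}\langle\Lambda,\check\alpha\rangle^{-1}.$$
If every $X_{\tilde Q}$, $\tilde Q\in\mathcal P(\tilde L)$, lies in the open chamber of $\tilde Q$, then $\Gamma_{\tilde L}$ is the characteristic function of the convex hull of these points. The normal fan of this hull is the fan of chambers.

We write $\mathcal Y(T)$ for the orthogonal family $Y_Q(T)=(T_0+s^{-1}(T-T_0))_Q$, where $sQ$ is standard.

**Lemma 1.1.** *Suppose that for each $\alpha\in\Delta^P$, either $\alpha(X)\le0$ or $\varpi_\alpha^P(X)\le0$. Then $\phi_0^P(X)=1$.*

*Proof.* Write $X^P=X^+-X^-$, where $X^+$ and $X^-$ are positive combinations of disjoint sets of simple coroots. The hypothesis gives $(X^P,X^+)\le0$, and obtuseness gives $(X^-,X^+)\le0$. Adding, $\|X^+\|^2\le0$. ∎

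**Lemma 1.2** (cf. [A5, §3]). *Suppose each $X_{\tilde Q'}$, $\tilde Q'\in\mathcal P(\tilde L)$, lies in its open chamber. If $H$ lies in the closed chamber of $\tilde Q\in\mathcal P(\tilde L)$, then $\Gamma_{\tilde L}(H,\mathcal X)=\phi_{\tilde Q}(H-X_{\tilde Q})$.*

*Proof.* Points of the hull satisfy $\phi_{\tilde Q}(H-X_{\tilde Q})=1$. Conversely, assume this equality. Let $Y$ be the point of the hull nearest to $H$, and let $\tilde R$ index the facet that contains $v=H-Y$. Then $Y$ is a convex combination of the $X_{\tilde Q'}$ with $Q'\subset R$. The roots of $U_R$ are therefore positive on $Y$ and on $v$, hence on $H$. This forces $Q\subset R$. So $v$ lies in the closed chamber of $\tilde Q$, and $\|v\|^2=(v,H-X_{\tilde Q})\le0$. ∎

The next two lemmas carry the whole passage from the ordinary case to the twisted case.

**Lemma 1.3.** *Fix a rational lattice $\mathcal R\subset\mathfrak a_0$. Let $T$ be $\theta$-fixed and $r\ge1$. There are $O(r^{|\Delta|})$ points $T_j=T+O(r)$ and signs $\varepsilon_j$ such that*
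$$[\tilde Y\le T]=\sum_j\varepsilon_j\,[Y\le T_j]$$
*for all $Y\in\mathcal R$ with $\|(1-\theta)Y\|\le r$.*

*Proof.* Let $O$ be an orbit of $\theta$ in $\Delta$, and let $t=\varpi_\alpha(T)$ for $\alpha\in O$. The vector $y=(\varpi_\alpha(Y))_{\alpha\in O}$ lies in $(N^{-1}\mathbb Z)^O$ for a fixed integer $N$, and its coordinates differ by $O(r)$. Let $\bar y$ be their mean.

The difference $[\bar y\le t]-[\max y\le t]$ equals $[\bar y\le t<\max y]$. It is therefore a sum of $O(r^{|O|})$ functions $[y=y']$, where every coordinate of $y'$ is $t+O(r)$. With the coordinatewise order,
$$[y=y']=\sum_{e\in\{0,1\}^O}(-1)^{|e|}\,[y\le y'-e/N].$$
Since $[\tilde Y\le T]=\prod_O[\bar y\le t]$, it remains to multiply over the orbits. ∎

**Lemma 1.4.** *Let $H\in\mathfrak a_M$, let $\mathcal U$ be an orthogonal family, and suppose $\|\mathcal U\|+\|(1-\tilde u)H\|\le r$, with $r\ge1$. There are $S\in\mathcal P(M)$ and $s\in W$ such that the point $Y=T_0+s(H-U_S-T_0)$ satisfies $\|(1-\theta)Y\|\ll r$ and, whenever $d(T)\ge Cr$,*
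$$\Gamma_M(H,\mathcal U+\mathcal Y(T))=[Y\le T],\qquad \Gamma_{\tilde L}(H,\mathcal U+\mathcal Y(T))=[\tilde Y\le\tilde T].$$

*Proof.* Choose $\tilde Q\in\mathcal P(\tilde L)$ whose closed chamber contains $H_{\tilde L}$. Choose $S\in\mathcal P(M)$ inside $Q$, and $s$ with $sS$ standard. Since $H=H_{\tilde L}+O(r)$, we have $Y=sH_{\tilde L}+O(r)$. The point $sH_{\tilde L}$ is $\theta$-fixed and is killed by $\Delta^{sQ}$.

Translate $H$ and the family by $H_{\tilde L}-H$. The vertices stay in their open chambers, and $H_{\tilde L}$ lies in the closed chambers of both $S$ and $\tilde Q$. By Lemma 1.2, the two functions equal $\phi_{sS}(Y-T)$ and $\phi_{sQ}(\tilde Y-\tilde T)$. The roots in $\Delta^{sQ}$ are negative on $Y-T$ and on $\tilde Y-\tilde T$, so Lemma 1.1 concludes. ∎

### 1.4. Quasi-polynomials

A *quasi-polynomial* on $\mathfrak a_0^G$ is a finite sum $J(T)=\sum_\nu T^\nu\pi_\nu(T)$ over monomials $T^\nu$, where the $\pi_\nu$ are bounded, Riemann integrable and periodic under a rational lattice. On each coset of that lattice, $J$ is a polynomial, so the $\pi_\nu$ are unique. Put
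$$\mathrm{Pol}\,J=\sum_\nu T^\nu\,\mathrm{mean}(\pi_\nu).$$

On any rational lattice $\mathcal R$, each $\pi_\nu$ is a finite sum of characters. Thus $J$ belongs to the class PolExp of [LL, §1.7]. The coefficient of the trivial character on $k^{-1}\mathcal R$ is obtained by replacing each $\pi_\nu$ with a Riemann sum for its mean. It tends to $\mathrm{Pol}\,J$ as $k\to\infty$. So $\mathrm{Pol}\,J$ is the limit polynomial of [LL].

**Lemma 1.5.** *Let $\mathcal R'\subset\mathcal R$ be lattices in a real vector space $V$, and let $\pi$ be a function on $\mathcal R/\mathcal R'$. Let*
$$g_T(H)=\sum_i\pm\mathbf 1_{C_i}(H-\ell_i(T)-u_i),$$
*where the $\ell_i$ are rational linear maps and the $C_i$ are full-dimensional rational simplicial cones, with some faces removed. Assume that one linear form $\xi$ is negative on all their edges, and that $g_T$ has bounded support for each $T$. Then $J(T)=\sum_{H\in\mathcal R}\pi(H)g_T(H)$ is a quasi-polynomial. Its degree bound and periods do not depend on $\pi$ or the $u_i$, and its coefficients are $O(\max|\pi|\,(1+\max\|u_i\|)^{\dim V})$. If all $\ell_i$ are surjective, then*
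$$\mathrm{Pol}\,J(T)=\bar\pi\int_Vg_T,\qquad \bar\pi=\mathrm{covol}(\mathcal R')^{-1}\sum_{\mathcal R/\mathcal R'}\pi .$$

*Proof.* Choose generators $v_{ik}\in\mathcal R'$ of $C_i$, and let $\Pi_i$ be the corresponding half-open parallelepiped. Put $X_i=\ell_i(T)+u_i$. For $z>0$,
$$\sum_H\pi(H)g_T(H)e^{z\xi(H)}=\sum_i\pm\frac{e^{z\xi(X_i)}\beta_i(X_i,z)}{\prod_k(1-e^{z\xi(v_{ik})})},\qquad \beta_i(X,z)=\sum_{H\in X+\Pi_i}\pi(H)e^{z\xi(H-X)}.$$
The Taylor coefficients of $\beta_i$ in $z$ are periodic and piecewise polynomial in $X$. Taking the constant Laurent coefficient at $z=0$ gives the first assertions.

The mean of $\beta_i$ over $X$ is $\bar\pi\int_{\Pi_i}e^{z\xi}$. Substituting it for $\beta_i$ turns the right side into $\bar\pi\int g_Te^{z\xi}$, which gives the last assertion. ∎

## 2. Reduction theory

### 2.1. Siegel sets

For standard $Q\subset P$, put
$$\mathfrak S^P=\{x:\alpha(H_0(x))\ge-c_0\text{ for }\alpha\in\Delta^P\},$$
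$$\mathfrak S_Q^P(c)=\{x\in\mathfrak S^P:\alpha(H_0(x))>c\text{ for }\alpha\in\Delta^P\setminus\Delta^Q\}.$$
We use the following classical facts ([H], [Sp], [MW, I.2]).

**(R1)** The quotient $P_0(F)\backslash P_0(\mathbb A)^1$ is compact. For $c_0$ large, which we now fix, $G(\mathbb A)=P(F)\mathfrak S^P$.

**(R2)** There is $c$ with the following property. If $\gamma\in P(F)$ and $x,\gamma x\in\mathfrak S^P$, then $\|H_0(\gamma x)-H_0(x)\|\le c$. If moreover $x\in\mathfrak S_Q^P(c)$, then $\gamma\in Q(F)$. The same holds for any larger $c_0$, with another $c$.

**(R3)** For fixed $x$, each $\varpi_\alpha(H_0(\gamma x))$ is bounded above on $G(F)$. Only finitely many $\gamma\in P(F)\backslash G(F)$ have $H_P(\gamma x)$ in a given bounded set.

Fix a place $v$. By (R1), modulo $P_0(F)U_P(\mathbb A)$ on the left, each $x\in\mathfrak S^P$ has the form
$$x=ay,\tag{2.1}$$
with $a$ in a fixed lattice of $A_0(F_v)$ and $y$ in a fixed compact set. Indeed, conjugation by $a^{-1}$ keeps a compact subset of $(U_0\cap M_P)(\mathbb A)$ bounded.

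**Lemma 2.1** (cf. [MW, I.2.7]). *Let $K'$ be a compact open subgroup, let $c$ be large, and let $x\in\mathfrak S_Q^P(c)$. Let $g$ be a function on $[U_Q]$ that is right invariant under $K_x=U_Q(\mathbb A)\cap xK'x^{-1}$. Then $\int_{[U_P]}g=\int_{[U_Q]}g$. In particular, a function $\varphi$ on $X_P/K'$ equals its constant term $\varphi_Q$ on $\mathfrak S_Q^P(c)$.*

*Proof.* It suffices to show $U_Q(\mathbb A)=U_Q(F)U_P(\mathbb A)K_x$, for then the average of $g$ along $U_P$ is constant. We may assume that $x=ay$ as in (2.1). Then $xK'x^{-1}\supset aK''a^{-1}$ for a fixed open subgroup $K''=K''_vK''^{\,v}$.

Let $V=U_Q\cap M_P$. By strong approximation and the compactness of $[V]$, there is a compact $C_v\subset V(F_v)$ with $V(\mathbb A)=V(F)\,C_v\,(K''^{\,v}\cap V(\mathbb A))$. For $c$ large, $a^{-1}C_va\subset K''_v$. ∎

### 2.2. The partition

For $\theta$-fixed $T$, let $F^{\tilde Q}(\cdot,T)$ be the characteristic function of
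$$Q(F)\cdot\{y\in\mathfrak S^Q:\phi_0^Q(\tilde H_0(y)-T)=1\}.$$
It is left invariant under $A_Q(\mathbb A)U_Q(\mathbb A)$ and right invariant under $K$. In the ordinary case we write $F^Q$.

**Proposition 2.2.** *Fix $\tilde P$. For each $\tilde Q\subset\tilde P$, let $k_Q$ be a function on $Q(F)\backslash G(\mathbb A)$. Assume that, for some $c$:*

*(a) $\|(1-\theta)H_0(y)\|\le c$ whenever $y\in\mathfrak S^Q$ and $k_Q(y)\neq0$;*

*(b) $k_Q=k_P$ on $\mathfrak S_Q^P(c)$.*

*If $T$ is $\theta$-fixed and $d(T)$ is large in terms of $c$, then*
$$k_P(x)=\sum_{\tilde Q\subset\tilde P}\ \sum_{\xi\in Q(F)\backslash P(F)}F^{\tilde Q}(\xi x,T)\,\tau_{\tilde Q}^{\tilde P}(H_0(\xi x)-T)\,k_Q(\xi x).$$
*Moreover, $F^{\tilde P}(x,T)=\phi_0^P(\tilde H_0(x)-T)$ whenever $x\in\mathfrak S^P$ and $k_P(x)\ne0$.*

*Proof.* Say that $y\in\mathfrak S^Q$ has type $Q$ if $\tilde H_0(y)-T$ has type $Q$ in $P$. By the uniqueness in (C1), such a $Q$ is $\theta$-stable. The right side is the sum of the $k_Q(y)$ over the points $y\in P(F)x$ of type $Q$, taken modulo $Q(F)$.

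Let $y$ have type $Q$. Suppose that $k_Q(y)\neq0$, or that $y\in\mathfrak S^P$ and $k_P(y)\ne0$. By (a) and (C1), $y$ lies in $\mathfrak S_Q^P(c)$, so $k_Q(y)=k_P(x)$ by (b). Thus both sides vanish if $k_P(x)=0$.

Otherwise we may take $x\in\mathfrak S^P$. It has some type $Q$ and contributes $k_P(x)$. It remains to show that any $y=\gamma x\in\mathfrak S^P$, with $\gamma\in P(F)$, has type $Q$ and that $\gamma\in Q(F)$. This also gives the last assertion.

Define a $\theta$-stable $R\subset P$ by $\Delta^R=\{\alpha\in\Delta^P:\alpha(\tilde H_0(x))\le c'\}$, with $c'$ a large constant. By (a) and (R2), $\gamma\in R(F)$, and $H_0(y)-H_0(x)$ is a bounded element of $\mathfrak a_0^R$. So $\tilde H_0(x)-T$ and $\tilde H_0(y)-T$ have the same projection to $\mathfrak a_R$, and the roots in $\Delta^R$ are negative on both. Then (C1) gives $R\subset Q$, and Lemma 1.1, applied in $Q$, shows that $y$ has type $Q$. ∎

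### 2.3. Primitive elements

An element of $\tilde M(F)$ is *primitive* if it lies in no proper $F$-parabolic subspace of the Levi subspace $\tilde M$. Let $\mathfrak O$ be the set of $G(F)$-conjugacy classes of pairs $(\tilde M,\delta)$ with $\delta$ primitive in $\tilde M(F)$. Given $\gamma\in\tilde G(F)$, choose an $F$-parabolic subspace $\tilde P=\tilde MU_P$ that is minimal among those containing $\gamma$. Write $\gamma=\delta u$ accordingly.

**Lemma 2.3.** *The class of $(\tilde M,\delta)$ in $\mathfrak O$ depends only on $\gamma$. Let $\mathcal O_{\mathfrak o}$ be the set of $\gamma$ with class $\mathfrak o$. Then $\mathcal O_{\mathfrak o}\cap\tilde Q(F)$ is stable under multiplication by $U_Q(F)$, for every $\tilde Q$.*

*Proof.* The choice of $\tilde M$ in $\tilde P$ does not matter, since Levi factors are conjugate under $U_P(F)$. Let $\tilde P'$ be another minimal choice. The parabolic subgroup $(P\cap P')U_P$ is normalized by $\gamma$, so it equals $P$; the same holds for $P'$. By [BT, §4], $P\cap P'=L\ltimes(U_P\cap U_{P'})$ for a common Levi factor $L$, and such factors are conjugate under $(U_P\cap U_{P'})(F)$. Hence $\gamma=\delta u$, where $\delta$ normalizes $L$ and $u\in U_P\cap U_{P'}$. Both choices yield the pair $(L\delta,\delta)$.

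For the second assertion, choose $\tilde P$ inside $\tilde Q$. Multiplying $\gamma$ by $U_Q(F)\subset U_P(F)$ changes neither the minimality of $\tilde P$ nor $\delta$. ∎

# Part II. Spectral theory and truncation

From now on, fix $f\in C_c^\infty(\tilde G(\mathbb A))$. Fix also an open normal subgroup $K'$ of $K$ under which $f$ is bi-invariant and on which $\omega$ is trivial. Implied constants may depend on $f$ and $K'$.

## 3. Eisenstein series

Put $\mathcal H_P=L^2(X_P)^{K'}$ and $M=M_P$. Let $\sigma$ be an automorphic representation of $M(\mathbb A)$ that is discrete modulo the centre. Let $V_P(\sigma)$ be the space of functions $\Psi$ on $X_P/K'$ such that $m\mapsto\Psi(mk)$ is $\sigma$-isotypic for all $k\in K$. Its inner product is the integral over $A_M(\mathbb A)M(F)\backslash M(\mathbb A)\times K$. With $\delta_P$ the modulus character, put
$$\Psi_\mu(x)=\delta_P(x)^{1/2}e^{\langle\mu,H_P(x)\rangle}\Psi(x).$$

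Write $\sigma\star\mu$ for the twist of $\sigma$ by $\mu\in\boldsymbol\mu_M$, and $\boldsymbol\sigma$ for its orbit. Let $\mathrm{Stab}_M(\sigma)$ be its finite stabilizer, and put $\hat c_M(\sigma)=|\mathbf c_M|/|\mathrm{Stab}_M(\sigma)|$.

Let $\mathcal D_P\subset\mathcal H_P$ be the closed span of the packets $\int g(\mu)\Psi_\mu\,d\mu$. In each orbit, $\hat c_M(\sigma)$ classes share a given central character. Fourier inversion along $A_M(\mathbb A)$ therefore shows that the projection on $\mathcal D_P$ has kernel
$$\sum_{\boldsymbol\sigma}\hat c_M(\sigma)\int_{\boldsymbol\mu_M}\sum_\Psi\Psi_\mu(x)\overline{\Psi_\mu(y)}\,d\mu,\tag{3.1}$$
where $\Psi$ runs over an orthonormal basis of $V_P(\sigma)$.

Here is what we take from the theory of Langlands and Morris.

**(S1) Finiteness.** Each $V_P(\sigma)$ is finite dimensional, and it is zero outside finitely many orbits. Indeed, cusp forms of level $K'$ have support in a fixed set that is compact modulo the centre [MW, I.2.9]. Each of the finitely many resulting cuspidal classes produces the discrete spectrum through finitely many residue data [MW, V.3.13, VI.1].

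**(S2) Intertwining operators** [MW, IV.1, IV.3.12, VI.2]. The operators $\mathbf M_{S|P}(s,\mu)$ are analytic and unitary on $\boldsymbol\mu_M$, and satisfy the usual functional equations. They define unitary operators $\mathbf M(s):\mathcal D_P\to\mathcal D_S$, written $\mathbf M_{S|P}$ when $s=1$. If $P,S\subset Q$ and $s\in W^Q$, these commute with functions of $H_Q$.

**(S3) Plancherel theorem** [MW, VI.2.1]. For standard $P\subset R$, the Eisenstein series $E^R(x,\Psi,\mu)$ are analytic on $\boldsymbol\mu_M$. Their packets define bounded operators $\mathcal E_P^R:\mathcal D_P\to\mathcal H_R$, which commute with functions of $H_R$. Let $W^R(P,P')$ be the set of $s\in W^R/W^P$ carrying $M_P$ to $M_{P'}$, and put $n^R(P)=\sum_{P'}|W^R(P,P')|$. Then
$$\mathcal E_{P'}^R\mathbf M(s)=\mathcal E_P^R,\qquad (\mathcal E_{P'}^R)^*\mathcal E_P^R=\sum_{s\in W^R(P,P')}\mathbf M(s),\qquad \sum_{P\subset R}\frac{\mathcal E_P^R(\mathcal E_P^R)^*}{n^R(P)}=1.$$

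**(S4) Constant terms** [BL, Lemma 6.10]. Let $P,Q\subset R$ be standard. In the domain of convergence,
$$E^R(\Psi,\mu)_Q=\sum_sE^Q(\mathbf M(s,\mu)\Psi_{P(s)},s\mu).$$
Here $s$ runs over the minimal representatives of $W^Q\backslash W^R/W^P$, and $P(s)\subset P$ is the standard parabolic subgroup with Levi factor $M_P\cap s^{-1}M_Qs$. Moreover, by the square-integrability criterion [MW, I.4.11], the real parts of the normalized exponents of $\Psi_{P(s)}$ are strictly negative combinations of the roots in $\Delta^P\setminus\Delta^{P(s)}$.

For $H\in\mathcal A_M$, let $p_H$ be multiplication by $[H_P=H]$ on $\mathcal D_P$. By (S1) and (3.1), its rank is bounded independently of $H$. Fourier coefficients of analytic functions decay exponentially, so for $S\in\mathcal P(M)$,
$$\|p_{H'}\mathbf M_{S|P}\,p_H\|\ll e^{-\epsilon\|H'-H\|}.\tag{3.2}$$

## 4. The truncation operator

This section concerns the ordinary case only.

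### 4.1. The unitary constant term

For standard $Q\subset R$, define a bounded operator $\mathcal H_R\to\mathcal H_Q$ by
$$b_Q^R=\sum_{P\subset Q}n^Q(P)^{-1}\mathcal E_P^Q(\mathcal E_P^R)^*.$$
Let $W^R(P;Q)$ be the set of $s$ in (S4) with $P(s)=P$. For such $s$, let $P_s\subset Q$ be the standard parabolic subgroup with Levi factor $sM_Ps^{-1}$. From (S3) we get
$$(b_Q^R)^*\mathcal E_P^Q=\mathcal E_P^R\quad(P\subset Q),\qquad b_Q^R\,\mathcal E_P^R=\sum_{s\in W^R(P;Q)}\mathcal E^Q_{P_s}\mathbf M(s).\tag{4.1}$$
For the second formula, group the pairs $(P',s)$, with $P'\subset Q$ and $s\in W^R(P,P')$, under left multiplication by $W^Q$. Each class has $n^Q(P')$ members, contains one element of $W^R(P;Q)$, and gives a single operator $\mathcal E_{P'}^Q\mathbf M(s)$.

The first formula gives $b_Q^Rb_R^G=b_Q^G$. Also, $b_Q^R$ commutes with functions of $H_R$. Put
$$\chi_Q^R(x)=F^Q(x,T)\,\tau_Q^R(H_Q(x)-T).$$
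By (C1), its support lies in $Q(F)\mathfrak S_Q^R(d(T))$.

**Proposition 4.1.** *For $d(T)$ large and $\varphi\in\mathcal H_R$,*
$$\|\chi_Q^R(\varphi_Q-b_Q^R\varphi)\|\ll e^{-\epsilon d(T)}\|\varphi\|.$$

*Proof.* Let $\Sigma$ be the image of $\mathfrak S_Q^R(c)$ in $X_Q$, with $c$ large and fixed. By (R2), the preimage of $\Sigma$ in $Q(F)U_R(\mathbb A)\backslash G(\mathbb A)$ injects into $X_R$. By Lemma 2.1, $\varphi=\varphi_Q$ there. Hence $\|\varphi_Q\|_{L^2(\Sigma)}\le\|\varphi\|$.

Fix $a\in A_Q(\mathbb A)$ with $\alpha(H_0(a))>0$ for all $\alpha\in\Delta^R\setminus\Delta^Q$. Put $\mathsf t\psi(x)=\delta_Q(a)^{-1/2}\psi(ax)$. We have $a\Sigma\subset\Sigma$ and
$$\|\mathsf t^n\psi\|_{L^2(\Sigma)}=\|\psi\|_{L^2(a^n\Sigma)}\le\|\psi\|_{L^2(\Sigma)}.$$
The support of $\chi_Q^R$ lies in $a^n\Sigma$ for some $n\ge\epsilon d(T)$.

By (S1) and (S3), it suffices to treat $\varphi=\mathcal E_P^R\int g(\mu)\Psi_\mu\,d\mu$, with $\Psi$ fixed, and to bound in terms of $\|g\|_2$. Then
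$$\varphi_Q-b_Q^R\varphi=\int g(\mu)\,e_\mu\,d\mu=:e(g),\qquad \|e(g)\|_{L^2(\Sigma)}\ll\|g\|_2 .$$
By (4.1), the function $e_\mu$ is the analytic continuation of the sum of the terms of (S4) with $P(s)\neq P$.

Consider such a term. It intertwines the normalized translation by $w_s^{-1}aw_s$ on $(\Psi_\mu)_{P(s)}$ with $\mathsf t$. For $\alpha\in\Delta^P\setminus\Delta^{P(s)}$, the root $s\alpha$ is a positive root of $M_R$ that is not a root of $M_Q$. So it is positive on $H_0(a)$. By the last part of (S4), the term is killed by a product of factors $\mathsf t-ze^{\langle\mu,Y\rangle}$, with $Y\in\mathcal A_M$ and $|z|<1$ independent of $\mu$.

Let $q_\mu$ be the product of all these factors, as a monic polynomial of degree $N$. By analytic continuation, $q_\mu(\mathsf t)e_\mu=0$ for all $\mu\in\boldsymbol\mu_M$. Write
$$X^n\equiv\sum_{j<N}r_{n,j}(\mu)X^j\pmod{q_\mu}.$$
The roots of $q_\mu$ stay in a fixed disc of radius less than one. So $|r_{n,j}|\ll e^{-\epsilon n}$ uniformly in $\mu$, by Cauchy's formula for the companion matrix. Therefore
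$$\|\mathsf t^ne(g)\|_{L^2(\Sigma)}\le\sum_{j<N}\|\mathsf t^je(r_{n,j}g)\|_{L^2(\Sigma)}\ll e^{-\epsilon n}\|g\|_2.\qquad∎$$

### 4.2. Comparison of two truncations

On $\mathcal H_G$, let $\mathbf C^T$ be multiplication by $F^G(\cdot,T)$, and put
$$\mathbf B^T=\sum_{R\text{ standard}}(-1)^{a_R-a_G}\,b_R^*\,\hat\tau_R(H_R-T)\,b_R .$$

**Theorem 4.2.** *For $d(T)$ large, $\|\mathbf C^T-\mathbf B^T\|\ll e^{-\epsilon d(T)}$.*

*Proof.* Apply Proposition 2.2 in the ordinary case with all $k_Q=1$. Together with Lemma 2.1, it gives
$$\langle\varphi,\psi\rangle=\sum_{Q\subset R}\langle\chi_Q^R\varphi_Q,\psi_Q\rangle\qquad(\varphi,\psi\in\mathcal H_R).$$
By Proposition 4.1, the identity of $\mathcal H_R$ is $\sum_{Q\subset R}(b_Q^R)^*\chi_Q^Rb_Q^R+O(e^{-\epsilon d(T)})$. Insert this in the $R$-th term of $\mathbf B^T$. Up to the same error, we obtain
$$\sum_Qb_Q^*\,F^Q(\cdot,T)\,\Gamma_Q(H_Q-T,0)\,b_Q .$$
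By (C2), only $Q=G$ survives, and it gives $\mathbf C^T$. ∎

### 4.3. Spectral form of $\mathbf B^T$

Let $P$ be standard and $M=M_P$. On $\mathcal D_P$, put
$$\Omega_P^T=\sum_{Q\in\mathcal F(M)}(-1)^{a_Q-a_G}\,\mathbf M_{S|P}^{-1}\,\hat\tau_Q(H_S-Y_Q(T))\,\mathbf M_{S|P}.$$
In each term, $S\in\mathcal P(M)$ is any subgroup of $Q$; by (S2), the choice does not matter. By (4.1) and (S3),
$$b_R^*\,\hat\tau_R\,b_R\,\mathcal E_P=\mathcal E_P\sum_{s\in W(P;R)}\mathbf M(s)^{-1}\hat\tau_R\,\mathbf M(s),$$
where $\hat\tau_R$ stands for $\hat\tau_R(H_R-T)$. The map $(R,s)\mapsto s^{-1}R$ is a bijection onto $\mathcal F(M)$. Using (1.1), we get $\mathbf B^T\mathcal E_P=\mathcal E_P\Omega_P^T$. Hence
$$\mathbf B^T=\sum_{P\text{ standard}}n(P)^{-1}\mathcal E_P\,\Omega_P^T\,\mathcal E_P^*,\qquad n(P)=|\mathcal P(M_P)|.\tag{4.2}$$

Let $Q_1,\dots,Q_k$ be the maximal proper elements of $\mathcal F(M)$, in any order, with fundamental weights $\varpi_1,\dots,\varpi_k$. An orthogonal family $\mathcal U$ is the same thing as the tuple $(\varpi_i(U_{Q_i}))_i$, which may be arbitrary. From now on, $\mathcal U$ runs over the lattice of families with $\varpi_i(U_{Q_i})\in\varpi_i(\mathcal A_M)$. For any $S\subset Q_i$ in $\mathcal P(M)$, put
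$$E_i(y)=\mathbf M_{S|P}^{-1}\,[\varpi_i(H_S)=y]\,\mathbf M_{S|P}.$$
For $H\in\mathcal A_M$, put
$$e(H,\mathcal U)=p_H\prod_{i=1}^kE_i\big(\varpi_i(H-U_{Q_i})\big),$$
with the product taken in the chosen order.

**Lemma 4.3.** *One has $\|e(H,\mathcal U)p_{H'}\|\ll e^{-\epsilon(\|\mathcal U\|+\|H'-H\|)}$. For $S\in\mathcal P(M)$ and any bounded function $g$ on $\mathfrak a_M^G$,*
$$p_H\,\mathbf M_{S|P}^{-1}\,g(H_S)\,\mathbf M_{S|P}=\sum_{\mathcal U}g(H-U_S)\,e(H,\mathcal U).$$
*In particular, $p_H\Omega_P^T=\sum_{\mathcal U}\Gamma_M(H,\mathcal U+\mathcal Y(T))\,e(H,\mathcal U)$.*

*Proof.* By (3.2), $\|p_{H_1}E_i(y)p_{H_2}\|\ll e^{-\epsilon(\|H_1-H_2\|+|y-\varpi_i(H_1)|)}$. Inserting $1=\sum p_{H_j}$ between the factors gives the bound.

If $Q_i\not\supset S$, then $U_S$ does not involve the $i$-th coordinate, and summing over that coordinate removes the factor $E_i$. The remaining factors are all conjugated by the same operator $\mathbf M_{S|P}$. Their product is the conjugate of $[H_S^G=H^G-U_S]$. ∎

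# Part III. The coarse trace formula

## 5. The geometric expansion

For $\mathfrak o\in\mathfrak O$ and $T\in\mathfrak a_0^G$, put
$$K_{\tilde P,\mathfrak o}(x)=\omega(x)\int_{[U_P]}\ \sum_{\delta\in\mathcal O_{\mathfrak o}\cap\tilde P(F)}f(x^{-1}\delta ux)\,du,$$
$$k_{\mathfrak o}^T(x)=\sum_{\tilde P\text{ standard}}(-1)^{a_{\tilde P}-a_{\tilde G}}\sum_{\xi\in P(F)\backslash G(F)}\hat\tau_{\tilde P}(H_0(\xi x)-T)\,K_{\tilde P,\mathfrak o}(\xi x).$$
The sums over $\xi$ are finite by (R3). Put $\mathbf Y=A_{\tilde G}(\mathbb A)G(F)\backslash G(\mathbb A)$ and $K(x)=\omega(x)\sum_{\delta\in\tilde G(F)}f(x^{-1}\delta x)$.

**Theorem 5.1.** *For every $T$, the function $k^T_{\mathfrak o}$ has compact support in $\mathbf Y$. It vanishes unless $\mathfrak o$ lies in a finite set that depends only on the support of $f$. The integral $J_{\mathfrak o}^T=\int_{\mathbf Y}k_{\mathfrak o}^T$ is a quasi-polynomial in $T$. If $T$ is $\theta$-fixed and $d(T)$ is large, then*
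$$J^T:=\sum_{\mathfrak o}J^T_{\mathfrak o}=\int_{\mathbf Y}F^{\tilde G}(x,T)K(x)\,dx.\tag{5.1}$$

*Proof.* We first check the hypotheses of Proposition 2.2 for $k_Q=K_{\tilde Q,\mathfrak o}$, uniformly in $\mathfrak o$. Let $y\in\mathfrak S^P$. Suppose that $f(y^{-1}\gamma\delta_0uy)\ne0$, with $\gamma\in P(F)$ and $u\in U_P(\mathbb A)$. Put $z=\theta(uy)$. Then $y^{-1}\gamma z$ lies in a fixed compact set, so
$$H_0(z)=\theta H_0(y)+O(1),\qquad H_0(\gamma z)=H_0(y)+O(1).$$
Both $z$ and $\gamma z$ lie in an enlarged Siegel set. Thus (R2) gives (a). It also gives $\gamma\in Q(F)$ if $y\in\mathfrak S_Q^P(c)$. In that case (b) follows from Lemma 2.1, applied to
$$u\mapsto\sum_{\delta\in\mathcal O_{\mathfrak o}\cap\tilde Q(F)}f(y^{-1}\delta uy),$$
which is $U_Q(F)$-invariant by Lemma 2.3.

Fix a $\theta$-fixed $T_1$ with $d(T_1)$ large. Expand each $K_{\tilde P,\mathfrak o}$ by Proposition 2.2 at $T_1$, and sum over $\tilde P$. For every $T$,
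$$k_{\mathfrak o}^T(x)=\sum_{\tilde Q}\sum_{\xi\in Q(F)\backslash G(F)}F^{\tilde Q}(\xi x,T_1)\,\Gamma_{\tilde Q}(H_0(\xi x)-T_1,T-T_1)\,K_{\tilde Q,\mathfrak o}(\xi x).\tag{5.2}$$
Taking $T=T_1$ gives (5.1), by (C2).

By (a) and (R1), the product $F^{\tilde Q}(\cdot,T_1)K_{\tilde Q,\mathfrak o}$ is supported in a subset of $X_Q$ that is compact modulo $A_{\tilde Q}(\mathbb A)$ and independent of $\mathfrak o$. With (C2), this shows that $k_{\mathfrak o}^T$ has compact support. On that compact set only finitely many $\delta\in\tilde M_Q(F)$ contribute. So Proposition 2.2 shows that all the $K_{\tilde P,\mathfrak o}$ vanish for all but finitely many $\mathfrak o$. To make this finite set depend only on the support, apply the same argument with $\omega=1$ and with $f$ replaced by the characteristic function of its support.

Finally, put $\pi_{\tilde Q}(H)=\int_{X_Q(H)}F^{\tilde Q}(x,T_1)K_{\tilde Q,\mathfrak o}(x)\,dx$. Integrating (5.2) gives
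$$J_{\mathfrak o}^T=\sum_{\tilde Q}\sum_{H\in\mathcal A_Q/\mathcal B_{\tilde G}}\pi_{\tilde Q}(H)\,\Gamma_{\tilde Q}(H-T_1,T-T_1).$$
The function $\pi_{\tilde Q}$ vanishes unless $(1-\theta)H$ is bounded. For $a\in A_{\tilde Q}(\mathbb A)$, translation by $H_Q(a)$ multiplies it by $\omega(a)$. By (1.2), its push-forward to $\mathfrak a_{\tilde Q}^{\tilde G}$ is a periodic function on a lattice. By Lemma 1.1, the weights in $\hat\Delta_{\tilde Q}$ are nonnegative on all the cones occurring in (C2). So Lemma 1.5 applies, with $\xi$ equal to minus their sum. ∎

As in [LL], we define
$$\mathbf J_{\mathfrak o}(f,\omega)=(\mathrm{Pol}\,J_{\mathfrak o})(T_0).$$
This does not depend on $P_0$. Indeed, by (1.1), replacing $P_0$ by $sP_0$ amounts to the substitution $T\mapsto T_0+s(T-T_0)$.

# Part IV. Fine form of the spectral terms

## 6. The truncated trace

For $n\in\tilde G(F)$, put
$$\rho(n)\varphi(x)=\int_{\tilde G(\mathbb A)}f(y)\,(\omega\varphi)(n^{-1}xy)\,dy.$$
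On $\mathcal H_G$ this is an operator $\rho$ independent of $n$, and its kernel restricts to $K(x)$ on the diagonal.

Let $P\in\mathcal P(M)$, and let $n$ represent $\tilde u\in W^{\tilde G}(M)$. Then $\rho(n)$ maps $\mathcal D_P$ to $\mathcal D_{\tilde uP}$. It sends $\Psi_\mu$ to $(\rho_{P,\sigma,\mu}(\tilde u,f,\omega)\Psi)_{\tilde u\mu}$, which defines an operator
$$\rho_{P,\sigma,\mu}(\tilde u,f,\omega):V_P(\sigma)\to V_{\tilde uP}(\sigma'),\qquad \sigma'=\tilde u(\omega\otimes\sigma).$$
Put $\mathbf R_{\tilde u}=\mathbf M_{P|\tilde uP}\,\rho(n)$. For standard $P$ we have $\rho\,\mathcal E_P=\mathcal E_{\theta P}\,\rho(\delta_0)$, so (S3) gives
$$\mathcal E_P^*\,\rho\,\mathcal E_P=\sum_{\tilde u\in W^{\tilde G}(M)}\mathbf R_{\tilde u}.\tag{6.1}$$

Put $m_{\tilde u}(H,\mathcal U)=\mathrm{tr}\big(e(H,\mathcal U)\mathbf R_{\tilde u}\big)$. Since $f$ has compact support, $p_{H'}\rho(n)p_H=0$ unless $H'-\tilde uH$ is bounded. With (3.2) and Lemma 4.3, this gives
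$$|m_{\tilde u}(H,\mathcal U)|\ll e^{-\epsilon(\|\mathcal U\|+\|(1-\tilde u)H\|)}.\tag{6.2}$$
Normalized translation by $a\in A_{\tilde L}(\mathbb A)$ commutes with the intertwining operators, and with $\rho(n)$ up to the factor $\omega(a)$. By (1.2), $m_{\tilde u}$ is $\mathcal B'_{\tilde L}$-periodic in $H$.

To shorten formulas, write
$$\sum\nolimits^\flat=\sum_{P\text{ standard}}\frac1{n(P)}\sum_{\tilde u\in W^{\tilde G}(M_P)}\ \sum_{H\in\mathcal A_P/\mathcal B_{\tilde G}}\ \sum_{\mathcal U}.$$

**Proposition 6.1.** *Fix $\eta>0$. If $d(T)\ge\eta\|T\|$ and $\|T\|$ is large, then*
$$\int_{\mathbf Y}F^G(x,T)K(x)\,dx=\sum\nolimits^\flat m_{\tilde u}(H,\mathcal U)\,\Gamma_M(H,\mathcal U+\mathcal Y(T))+O(e^{-\epsilon\|T\|}).$$

*Proof.* Choose representatives $Z$ for $\mathcal A_G/\mathcal B_{\tilde G}$. On either side, the fibre $H_G=Z$ contributes only if $(1-\theta)Z$ is bounded. This leaves finitely many $Z$; let $p$ be the projection on their fibres. The left side is $\mathrm{tr}(p\,\mathbf C^T\rho)$. By (2.1), the rank of $p\,\mathbf C^T$ is $O(\|T\|^N)$.

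By (4.2), $p\,\mathbf B^T$ is a sum of terms $n(P)^{-1}\mathcal E_P\,p_H\Omega_P^T\,\mathcal E_P^*$, each of bounded rank. By Lemma 4.3 and the support bound in (C3), such a term has norm $O(e^{-\epsilon\|H\|})$ once $\|H\|>C\|T\|$. So $p\,\mathbf B^T=A+A'$, where $A$ has rank $O(\|T\|^N)$ and $A'$ has exponentially small trace norm.

By Theorem 4.2, $p\,\mathbf C^T-A$ has exponentially small operator norm. Its rank is polynomial in $\|T\|$, so its trace norm is exponentially small too. We may therefore replace $\mathbf C^T$ by $\mathbf B^T$ in the trace. Now apply (4.2), (6.1) and Lemma 4.3. ∎

**Proposition 6.2.** *For every $T$,*
$$J^T=\sum\nolimits^\flat m_{\tilde u}(H,\mathcal U)\,\Gamma_{\tilde L}(H,\mathcal U+\mathcal Y(T)),\tag{6.3}$$
*where $\tilde L$ is attached to $\tilde u$.*

*Proof.* First let $T$ be $\theta$-fixed and large, with $d(T)\ge\eta\|T\|$. Put $r=\kappa\|T\|$, with $\kappa>0$ small. Choose a rational lattice that contains $\mathcal A_0$ and all the points $Y$ of Lemma 1.4 arising from our $H$ and $\mathcal U$. Apply Lemma 1.3 to it, with $Cr$ in place of $r$. If $\kappa$ is small, the points $T_j$ satisfy the hypotheses of Lemma 1.4 and of Proposition 6.1, the latter with $\eta/2$.

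Let $x\in\mathfrak S^G$ with $K(x)\ne0$. Then $(1-\theta)H_0(x)$ is bounded. The last assertion of Proposition 2.2, in the twisted and the ordinary case, gives
$$F^{\tilde G}(x,T)=[\tilde H_0(x)\le T]=\sum_j\varepsilon_j[H_0(x)\le T_j]=\sum_j\varepsilon_jF^G(x,T_j).$$
There are only polynomially many $j$. So (5.1) and Proposition 6.1 yield
$$J^T=\sum\nolimits^\flat m_{\tilde u}(H,\mathcal U)\sum_j\varepsilon_j\,\Gamma_M(H,\mathcal U+\mathcal Y(T_j))+O(e^{-\epsilon\|T\|}).$$
When $\|\mathcal U\|+\|(1-\tilde u)H\|\le r$, Lemmas 1.4 and 1.3 show that the sum over $j$ is exactly $\Gamma_{\tilde L}(H,\mathcal U+\mathcal Y(T))$. By (6.2) and the support bound in (C3), the other terms contribute $O(\|T\|^Ne^{-\epsilon r})$, both here and in (6.3). Hence (6.3) holds up to $O(e^{-\epsilon\|T\|})$.

The left side of (6.3) is a quasi-polynomial by Theorem 5.1. So is the right side: apply Lemma 1.5 and (C3) for each $\mathcal U$, after pushing $m_{\tilde u}$ forward to $\mathfrak a_{\tilde L}^{\tilde G}$. By (6.2), the coefficients are uniformly summable over $\mathcal U$.

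Both sides depend only on $\tilde T$, so let $T$ be any $\theta$-fixed point. Let $T'$ be a $\theta$-fixed common period with $d(T')>0$. The difference of the two sides at $T+kT'$ is a polynomial in the integer $k$ that tends to zero. It therefore vanishes at $k=0$. ∎

## 7. Explicit formulas

### 7.1. A fixed point formula

Fix $M$, $P\in\mathcal P(M)$ and $\tilde u$, and write $\mathcal B'=\mathcal B'_{\tilde L}$. For a function $t$ on $\mathcal A_M/\mathcal B'$, put
$$\mathrm{av}(t)=\mathrm{covol}(\mathcal B')^{-1}\sum_{H\in\mathcal A_M/\mathcal B'}t(H).$$
Let $\boldsymbol\Pi(M\tilde u,\omega)$ be the set of $\boldsymbol\mu_{\tilde L}$-orbits of discrete representations $\sigma$ with $\sigma'\simeq\sigma$. Put
$$\hat c_{\tilde L}(\sigma)=\frac{|\mathbf c_{\tilde L}|}{|\mathrm{Stab}_M(\sigma)\cap\boldsymbol\mu_{\tilde L}|},\qquad D(\tilde u)=|\det(\tilde u-1\mid\mathfrak a_M^{\tilde L})|.$$

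**Lemma 7.1.** *Let $A$ be an operator on $\mathcal D_P$ given by $\Psi_\mu\mapsto(A(\sigma,\mu)\Psi)_{\tilde u\mu}$, where $A(\sigma,\mu):V_P(\sigma)\to V_P(\sigma')$ is smooth in $\mu$. Then*
$$\mathrm{av}\big(H\mapsto\mathrm{tr}(p_HA)\big)=\frac1{v_{\tilde L}D(\tilde u)}\sum_{\sigma\in\boldsymbol\Pi(M\tilde u,\omega)}\hat c_{\tilde L}(\sigma)\int_{\boldsymbol\mu_{\tilde L}}\mathrm{tr}\,A(\sigma,\mu)\,d\mu.$$

*Proof.* Let $\mathbf D_\nu$ be multiplication by $e^{\langle\nu,H_P\rangle}$. For $\Phi\in V_P(\sigma')$ and $\Psi\in V_P(\sigma)$, Fourier inversion on $\mathbf c_M$ gives
$$\int_{X_P(H)}\Phi_0\overline{\Psi_0}=|\mathbf c_M|^{-1}\sum_{\nu:\ \sigma'\star\nu\simeq\sigma}e^{-\langle\nu,H\rangle}\langle\mathbf D_\nu\Phi,\Psi\rangle.$$
The other $\nu$ drop out by orthogonality of isotypic components. Put $a_\nu(\mu)=\mathrm{tr}(\mathbf D_\nu A(\sigma,\mu))$. By (3.1),
$$\mathrm{tr}(p_HA)=\sum_{\boldsymbol\sigma}\frac1{|\mathrm{Stab}_M(\sigma)|}\sum_\nu\int_{\boldsymbol\mu_M}e^{\langle(\tilde u-1)\mu-\nu,H\rangle}a_\nu(\mu)\,d\mu.$$

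Comparing central characters shows that each $\nu$ lies in the compact group $\mathbb T$ dual to $\mathcal A_M/\mathcal B'$. Consider
$$\boldsymbol\mu_M/\boldsymbol\mu_{\tilde L}\xrightarrow{\ \tilde u-1\ }\mathbb T\longrightarrow\boldsymbol\mu_M/\boldsymbol\mu_{\tilde L}.$$
The second map is a covering of degree $[\mathcal A_{\tilde L}:\mathcal B']$, and the composite has degree $D(\tilde u)$. So the first map has Jacobian $D(\tilde u)/[\mathcal A_{\tilde L}:\mathcal B']$ for the Haar probability measures. By Fourier inversion on $\mathbb T$, the average of the last integral is
$$\frac1{\mathrm{covol}(\mathcal A_{\tilde L})\,D(\tilde u)}\sum_{\mu}\int_{\boldsymbol\mu_{\tilde L}}a_\nu(\mu+\lambda)\,d\lambda,$$
where $\mu$ runs over the solutions of $(\tilde u-1)\mu=\nu$, modulo $\boldsymbol\mu_{\tilde L}$.

As $\nu$ varies, these solutions are exactly the $\mu$ with $(\sigma\star\mu)'\simeq\sigma\star\mu$. At such a point, $a_\nu(\mu)=\mathrm{tr}\,A(\sigma\star\mu,0)$. Each $\boldsymbol\mu_{\tilde L}$-orbit of representations is reached from $[\mathrm{Stab}_M(\sigma):\mathrm{Stab}_M(\sigma)\cap\boldsymbol\mu_{\tilde L}]$ cosets. Finally, $\mathrm{covol}(\mathcal A_{\tilde L})=v_{\tilde L}/|\mathbf c_{\tilde L}|$. ∎

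### 7.2. The limit polynomial at $T_0$

For $\Lambda\in i(\mathfrak a_{\tilde L}^{\tilde G})^*$, put
$$\mathcal M_{\tilde L}(P,\mu;\Lambda)=\sum_{\tilde Q\in\mathcal P(\tilde L)}\epsilon_{\tilde Q}(\Lambda)\,\mathbf M_{S|P}(\mu)^{-1}\mathbf M_{S|P}(\mu+\Lambda),$$
where in each term $S\in\mathcal P(M)$ is contained in $Q$. By the basic lemma on $(G,M)$-families ([A3, §6], [LW]), this is smooth in $(\mu,\Lambda)$. Let $\mathcal M_{\tilde L}(P,\mu)$ be its value at $\Lambda=0$. Define
$$\mathbf J_{M,\tilde u}(f,\omega)=\frac1{v_{\tilde L}D(\tilde u)}\sum_{\sigma\in\boldsymbol\Pi(M\tilde u,\omega)}\hat c_{\tilde L}(\sigma)\int_{\boldsymbol\mu_{\tilde L}}\mathrm{tr}\Big(\mathcal M_{\tilde L}(P,\mu)\,\mathbf M_{P|\tilde uP}(\mu)\,\rho_{P,\sigma,\mu}(\tilde u,f,\omega)\Big)d\mu.\tag{7.1}$$

The sum is finite by (S1). Changing $P$ conjugates the operator under the trace, by the functional equations. So (7.1) is independent of $P$, and by (1.1) it is invariant under $W$-conjugation of $(M,\tilde u)$. If $P\subset Q$ for some $\tilde Q\in\mathcal P(\tilde L)$, then also $\tilde uP\subset Q$, and $\mathbf M_{P|\tilde uP}(\mu)=\mathbf M_{P|\tilde uP}(0)$ on $\boldsymbol\mu_{\tilde L}$. With this choice of $P$, formula (7.1) is that of [LL, Proposition 14.4.2].

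We now evaluate the polynomial part at $T_0$ of the $(P,\tilde u)$-term of (6.3). The linear part of each map $T\mapsto Y_{\tilde Q}(T)$ is surjective onto $\mathfrak a_{\tilde L}^{\tilde G}$. The family $\mathcal Y(T_0)$ is constant, so it only translates $\Gamma_{\tilde L}$. By Lemma 1.5, (C3) and (6.2), the value is
$$\sum_{\mathcal U}\mathrm{av}\big(m_{\tilde u}(\cdot,\mathcal U)\big)\int\Gamma_{\tilde L}(X,\mathcal U)\,dX=\lim_{\Lambda\to0}\sum_{\tilde Q}\epsilon_{\tilde Q}(\Lambda)\ \mathrm{av}\Big(\sum_{\mathcal U}e^{\langle\Lambda,U_{\tilde Q}\rangle}m_{\tilde u}(\cdot,\mathcal U)\Big).$$
By Lemma 4.3, for $S\subset Q$,
$$\sum_{\mathcal U}e^{\langle\Lambda,U_{\tilde Q}\rangle}e(H,\mathcal U)=p_H\,\mathbf D_\Lambda\mathbf M_{S|P}^{-1}\mathbf D_{-\Lambda}\mathbf M_{S|P}.$$
The operator following $p_H$ acts at the parameter $\mu$ by $\mathbf M_{S|P}(\mu-\Lambda)^{-1}\mathbf M_{S|P}(\mu)$. Lemma 7.1 therefore turns the sum over $\tilde Q$ into (7.1), with $\mathcal M_{\tilde L}(P,\mu-\Lambda;\Lambda)$ in place of $\mathcal M_{\tilde L}(P,\mu)$. Letting $\Lambda\to0$, we obtain
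$$\sum_{\mathfrak o}\mathbf J_{\mathfrak o}(f,\omega)=\sum_{P\text{ standard}}\frac1{|\mathcal P(M_P)|}\sum_{\tilde u\in W^{\tilde G}(M_P)}\mathbf J_{M_P,\tilde u}(f,\omega).\tag{7.2}$$

### 7.3. The fine spectral expansion

Let $\tilde{\mathcal L}$ be the set of Levi subspaces that contain $\tilde M_0=M_0\delta_0$, and put $\tilde W^L=N_L(\tilde M_0)/M_0$. For $M\subset L$, let $W^{\tilde L}(M)_{\rm reg}$ be the set of $\tilde u\in W^{\tilde G}(M)$ whose attached Levi subspace is $\tilde L$.

**Theorem 7.2.** *For every $f\in C_c^\infty(\tilde G(\mathbb A))$,*
$$\sum_{\mathfrak o\in\mathfrak O}\mathbf J_{\mathfrak o}(f,\omega)=\sum_{\tilde L\in\tilde{\mathcal L}}\frac{|\tilde W^L|}{|\tilde W^G|}\sum_{M_0\subset M\subset L}\frac{|W^M|}{|W^L|}\sum_{\tilde u\in W^{\tilde L}(M)_{\rm reg}}\mathbf J_{M,\tilde u}(f,\omega),$$
*with $\mathbf J_{M,\tilde u}$ given by (7.1). All the sums are finite, and neither side depends on $P_0$.*

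*Proof.* It remains to reindex (7.2). Each parabolic subgroup containing $M_0$ is $W$-conjugate to exactly one standard $P$, whose stabilizer is $W^P$. So the right side of (7.2) equals
$$\sum_M\frac{|W^M|}{|W^G|}\sum_{\tilde u}\mathbf J_{M,\tilde u}=\sum_{\tilde L:\ L\supset M_0}\frac{|W^L|}{|W^G|}\,\mathbf J_{\tilde L},$$
where $\mathbf J_{\tilde L}$ denotes the inner double sum in the theorem.

The same count for parabolic subspaces turns this into
$$\sum_{\tilde Q\text{ standard}}|\mathcal P(\tilde M_Q)|^{-1}\,\mathbf J_{\tilde M_Q}.$$
Repeat the count with $\tilde W^G$ acting on the parabolic subspaces that contain $\tilde M_0$. The last sum then equals $\sum_{\tilde L\in\tilde{\mathcal L}}|\tilde W^L|\,|\tilde W^G|^{-1}\mathbf J_{\tilde L}$. ∎
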